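\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\setkomafont{sectioning}{\rmfamily\bfseries}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IH}{\mathbb H}
\newcommand{\ID}{\mathbb D}
\newcommand{\CD}{\mathcal D}
\newcommand{\CS}{\mathcal S}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Hypothesis}
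\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Nondegeneracy of equilibria for the $N$--vortex problem on a generic flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study equilibria of $N$ point vortices on the flat torus $\IC/(\IZ+\tau\IZ)$. They are the critical points of
\[
H_\tau(z)=\sum_{i<j}\Gamma_i\Gamma_j\,G(z_i-z_j;\tau),
\]
where $G$ is the Green function. Let $N$ be arbitrary, and fix nonzero circulations $\Gamma_i$ with nonzero sum.

We prove that $H_\tau$ is a Morse function modulo translations for all tori outside finitely many points and analytic arcs in the moduli space. None of these arcs is algebraic. In particular, at most $K(N)$ rectangular or rhombic tori carry a degenerate equilibrium, whatever the circulations are.

The conclusion can fail on every torus if the circulations sum to zero. The results extend to pinned vortices and to general coupling constants.
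\end{abstract}

\tableofcontents

\section{Introduction}
A doubly periodic array of point vortices in an ideal fluid is described by $N$ points $z_i=x_i+\mathrm i y_i$ on a torus $T_\tau=\IC/(\IZ+\tau\IZ)$, where $\tau$ lies in the upper half plane $\IH$. If the vortices have circulations $\Gamma_1,\dots,\Gamma_N\in\IR\setminus\{0\}$, they move according to
\begin{equation}\label{system}
\Gamma_i\dot x_i=\frac{\partial H_\tau}{\partial y_i},\qquad
\Gamma_i\dot y_i=-\frac{\partial H_\tau}{\partial x_i},\qquad
H_\tau(z)=\sum_{i<j}\Gamma_i\Gamma_jG(z_i-z_j;\tau).
\end{equation}
Here $-\Delta G=\delta_0-1/\Im\tau$. A nonzero total circulation is compensated by a uniform background vorticity, as in a rotating superfluid. The critical points of $H_\tau$ are the vortex lattices studied by Tkachenko \cite{tkachenko} and O'Neil \cite{oneil89}; see \cite{aref} for a survey. We call such an equilibrium \emph{nondegenerate} if the kernel of its Hessian consists of the translations only.

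Nondegeneracy allows one to count equilibria by Morse theory and to continue them under perturbations. It is also a standard hypothesis in the analysis of concentrating solutions of elliptic equations, see for example \cite{bjly}. The question whether it holds for generic parameters goes back to Smale \cite{smale} for the planar $N$--body problem and to Palmore \cite{palmore} for planar vortices. For these two problems generic finiteness has recently been proved for all $N$ \cite{liu-liu,xue}, but finiteness does not imply nondegeneracy.

For vortices in domains and on closed surfaces, existence of equilibria is treated in \cite{daprile-esposito,kuhl}. The Morse property is known after a generic perturbation of the domain \cite{bmp} or of the conformal factor of the metric \cite{abf}. These proofs rest on transversality theorems and use an infinite dimensional space of perturbations. They say nothing about flat tori, which form a family with only two real parameters.

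On flat tori the case $N=2$, where $H_\tau$ is a multiple of $G$, is well understood. Lin and Wang \cite{lin-wang} proved that $G$ has three or five critical points; another proof is due to Bergweiler and Eremenko \cite{bergweiler-eremenko}. Degenerate critical points occur along analytic curves in the moduli space, which are described in \cite{cklw}. For a single vortex in the field of two fixed ones, see \cite{chen-fu-lin}. These works use special features of one complex variable. We know of no earlier result that gives nondegeneracy of all equilibria on a flat torus for general $N$, even for identical vortices.

We show that the picture for $N=2$ persists for every $N$. The following two theorems are special cases of theorems \ref{general} and \ref{counting}.

\begin{thm}\label{intro1}
Let $\Gamma_1,\dots,\Gamma_N$ be nonzero with $\sum_i\Gamma_i\neq0$. In the standard fundamental domain of $\SL_2(\IZ)$, the set of $\tau$ for which $H_\tau$ has a degenerate equilibrium is a finite union of points and real analytic arcs. It meets every real algebraic curve in finitely many points.
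\end{thm}

The tori used most often in applications lie on such curves.

\begin{thm}\label{intro2}
For every $N$ there is a constant $K(N)$ with the following property. If $\Gamma_1,\dots,\Gamma_N$ are nonzero with $\sum_i\Gamma_i\neq0$, then up to similarity at most $K(N)$ rectangular or rhombic tori carry a degenerate equilibrium. On every torus without degenerate equilibria, there are at most $K(N)$ equilibria modulo translations.
\end{thm}

The circulations are not assumed to be generic. For instance, on all but countably many rectangular tori, every equilibrium of any number of identical vortices is nondegenerate.

Both exceptions in these theorems occur. For $N=2$ the degenerate set contains arcs, and it contains rhombic tori \cite{lin-wang,cklw}. Example \ref{neutral} shows that the condition $\sum_i\Gamma_i\ne0$ cannot be dropped. Our proof does not locate the exceptional tori, so it does not decide the question for a prescribed torus such as the square one. It does not apply to the plane or the sphere.

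The difficulty is that two parameters are too few for Sard's theorem to control a Hessian of size $2N-2$. We replace transversality by functional transcendence. Suppose that degenerate equilibria exist along an algebraic arc of tori. The equilibrium equations determine the values of the Weierstrass function $\zeta$ at the vortices from the remaining data. In this way they use up exactly as many algebraic relations as the Ax--Schanuel theorem allows. The vanishing of the Hessian determinant is one further relation, and it is nontrivial because the quasi--periods enter it through an invertible matrix.

Transcendence properties of $\zeta$ have been applied to equations involving both $z$ and $\bar z$ in work on the Manin--Mumford problem by Corvaja, Masser and Zannier \cite{cmz} and by Jones and Schmidt \cite{jones-schmidt}. We use the Ax--Schanuel theorem for periods in the form given by Bakker and Tsimerman \cite{bakker-tsimerman}; see also \cite{bcfn}.

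Section \ref{results} contains the hypotheses and the general statements. Section \ref{prelim} collects facts about the Green function and derives the transcendence estimate. In section \ref{arcs} we exclude algebraic arcs of degenerate equilibria, and section \ref{proofs} deduces the main theorems.

\section{Statement of results}\label{results}

\subsection{Hypotheses and basic notation}
We allow some of the vortices to be pinned. This removes the translation invariance and covers the case of singular sources.

\begin{definition}[Basic notation]
Let $1\le n<N$. The indices $1,\dots,n$ are called \emph{free}, and the indices $n+1,\dots,N$ are called \emph{pinned}. We fix distinct pairs $(a_j,b_j)\in[0,1)^2$ for the pinned indices, with $(a_N,b_N)=(0,0)$, and put
\[
z_j=a_j+b_j\tau\qquad(n<j\le N).
\]
The configuration space $\CF_\tau$ consists of all $(z_1,\dots,z_n)\in T_\tau^n$ for which $z_1,\dots,z_N$ are distinct in $T_\tau$. We abbreviate $z_{ij}=z_i-z_j$.

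Given real coupling constants $c_{ij}=c_{ji}$, we set
\[
H_\tau:\CF_\tau\to\IR,\qquad H_\tau(z)=\sum_{\substack{i<j\le N\\ i\le n}}c_{ij}\,G(z_{ij};\tau).
\]
An \emph{equilibrium} is a critical point of $H_\tau$. It is \emph{degenerate} if the Hessian is singular there. We denote by $\CD\subset\IH$ the set of $\tau$ for which a degenerate equilibrium exists.
\end{definition}

For symmetric weights $\gamma=(\gamma_{ij})$, let $\CL(\gamma)$ be the $n\times n$ matrix with entries
\[
\CL(\gamma)_{ii}=\sum_{j\le N,\ j\ne i}\gamma_{ij},\qquad \CL(\gamma)_{ik}=-\gamma_{ik}\quad(i\ne k).
\]

\begin{assumption}\label{hyp}
The matrix $Q:=\CL(c)$ is invertible.
\end{assumption}

For $c_{ij}=\Gamma_i\Gamma_j$ and $\Gamma=\sum_{j\le N}\Gamma_j$, we have $Q_{ik}=\Gamma\,\Gamma_i\delta_{ik}-\Gamma_i\Gamma_k$. Hence
\begin{equation}\label{detQ}
\det Q=\Gamma^{\,n-1}\,\Gamma_1\cdots\Gamma_n\sum_{j>n}\Gamma_j .
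\end{equation}
The system \eqref{system} modulo translations is the case $n=N-1$.

The next condition is needed only for counting equilibria. It is adapted from \cite{kuhl}.

\begin{definition}[$\Delta$--admissibility]
The couplings are \emph{$\Delta$--admissible} if
\[
\sum_{i,j\in C,\ i<j}c_{ij}\ne0
\]
for every $C\subset\{1,\dots,N\}$ with $|C|\ge2$ that contains at most one pinned index.
\end{definition}

A \emph{real algebraic curve} is the zero set in $\IH$ of a nonzero real polynomial in $\Re\tau$ and $\Im\tau$. For $R\ge1$ we put
\[
\CS_R=\{\tau\in\IH:\ |\Re\tau|\le R,\ \Im\tau\ge1/R\}.
\]

\subsection{Main results}

\begin{thm}\label{general}
Assume hypothesis \ref{hyp} and let $R\ge1$. Then $\CD\cap\CS_R$ is a finite union of points and real analytic arcs. For every real algebraic curve $A$, the set $\CD\cap\CS_R\cap A$ is finite, and its cardinality is bounded in terms of $N$, $R$ and the degree of $A$ alone.
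\end{thm}

Outside $\CD$ the equilibria can be counted.

\begin{thm}\label{counting}
Assume hypothesis \ref{hyp}. For $\tau\in\IH\setminus\CD$, let $m_k(\tau)$ be the number of equilibria of Morse index $k$.
\begin{enumerate}
\item For $\tau\in\CS_R\setminus\CD$, the sum $\sum_km_k(\tau)$ is bounded in terms of $N$ and $R$ alone.
\item If the couplings are $\Delta$--admissible, then $\CD$ is closed and nowhere dense, and each $m_k$ is locally constant on $\IH\setminus\CD$.
\item If all $c_{ij}$ are positive and $\tau\notin\CD$, then $m_k(\tau)\ge\dim H_k(\CF_\tau;\IQ)$ and
\[
\sum_k(-1)^km_k(\tau)=(-1)^n\frac{(N-1)!}{(N-n-1)!}.
\]
\end{enumerate}
\end{thm}

As an illustration, take $\Gamma_i=1$ for the free indices and $\Gamma_j=-\alpha_j/2$ for the pinned ones. Then $H_\tau$ is, up to a factor and an additive constant, the reduced energy for $n$ bubbles of the mean field equation with singular sources $4\pi\alpha_j\delta_{z_j}$. By \eqref{detQ}, theorem \ref{general} applies whenever $\sum_j\alpha_j\notin\{0,2n\}$.

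Continuous families of periodic equilibria are known from \cite{oneil07}. The following simple one shows that hypothesis \ref{hyp} cannot be omitted.

\begin{example}\label{neutral}
Place vortices of circulation $2$ at $u$ and $-u$, and vortices of circulation $-1$ at the four points $\omega\in T_\tau$ with $2\omega=0$. Since $\nabla G$ is odd, the last four vortices are at rest. The energy of this configuration is
\[
4\Big(G(2u)-\sum_\omega G(u-\omega)\Big)+\text{const}.
\]
This function of $u$ has vanishing distributional Laplacian on $T_\tau$, so it is constant. By symmetry the forces on $u$ and $-u$ are opposite, and therefore both vanish. Thus every torus carries a two--parameter family of equilibria for the circulations $(2,2,-1,-1,-1,-1)$.
\end{example}

\section{Preliminaries}\label{prelim}

\subsection{Preliminary results}
Let $\wp_\tau$ and $\zeta_\tau$ be the Weierstrass functions of the lattice $\Lambda_\tau=\IZ+\tau\IZ$, with invariants $g_2(\tau)$ and $g_3(\tau)$. The quasi--periods of $\zeta_\tau$ belonging to $1$ and $\tau$ are $\eta_\tau$ and $\tau\eta_\tau-2\pi\mathrm i$.

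Put $q=e^{2\pi\mathrm i\tau}$ and $\Phi(q,X)=\prod_{k\ge0}(1-q^kX)$. Up to an additive function of $\tau$,
\begin{equation}\label{green}
G(z;\tau)=\frac{(\Im z)^2}{2\Im\tau}-\frac1{2\pi}\log\big|\sin(\pi z)\,\Phi(q,qe^{2\pi\mathrm iz})\,\Phi(q,qe^{-2\pi\mathrm iz})\big|.
\end{equation}
The expression inside the absolute value is a multiple of the odd theta function, whose logarithmic derivative is $\zeta_\tau(z)-\eta_\tau z$. Therefore
\begin{equation}\label{gradient}
-4\pi\,\partial_zG=\zeta_\tau(z)-\eta_\tau z+\kappa(z-\bar z),\qquad \kappa=\frac{\pi}{\Im\tau};
\end{equation}
compare \cite{lin-wang}.

In what follows, \emph{definable} refers to the o--minimal structure $\IR_{\mathrm{an},\exp}$, which admits analytic cell decomposition \cite{vdd-miller}. We also use definable choice and the uniform finiteness theorem \cite{vdd}. The next lemma is an elementary instance of the definability of theta functions \cite{peterzil-starchenko}.

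\begin{lemma}\label{definable}
Fix $n$, $N$ and $R$, and write $z_j=a_j+b_j\tau$ with $a_j,b_j\in[0,1)$ for all $j$. The set of all $(c,a,b,\tau)$ with $\tau\in\CS_R$ that describe an equilibrium is definable. The same holds for degenerate equilibria.
\end{lemma}

\begin{proof}
Let $z=a+b\tau$ with $|a|,|b|\le\frac12$ and $\tau\in\CS_R$. Then $\Re z$ and $\Re\tau$ are bounded, and
\[
|q|\le e^{-2\pi/R},\qquad |qe^{\pm2\pi\mathrm iz}|\le e^{-\pi/R}.
\]
Since $\Phi$ is holomorphic for $|q|<1$, formula \eqref{green} involves only semialgebraic operations, real exponentials and logarithms, and analytic functions restricted to compact sets. So $G$ is definable in this range, and by periodicity for $|a|,|b|\le2$. Derivatives of definable functions are definable, and the claim follows.
\end{proof}

Next we record the algebraic relations between values of the Weierstrass functions. Let $\ID\subset\IC$ be a disc, let $\CM$ be its field of meromorphic functions, and fix an algebraic closure $\overline\CM$. All transcendence degrees are taken over $\IC$. They do not change when $\ID$ is replaced by a smaller disc.

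Let $\rho:\ID\to\IH$ be holomorphic. For a holomorphic function $u\notin\IZ+\IZ\rho$, the functions $\wp_\rho(u)$ and $\zeta_\rho(u)$ belong to $\CM$. For lattice elements we use the convention
\[
\zeta_\rho(r+s\rho):=r\eta_\rho+s(\rho\eta_\rho-2\pi\mathrm i),\qquad r,s\in\IZ.
\]
In particular, $\zeta_\rho(0)=0$.

\begin{lemma}\label{addition}
Let $L\subset\overline\CM$ be an algebraically closed field containing $\IC$, $g_2(\rho)$ and $g_3(\rho)$. Let $M$ be the set of holomorphic functions $u$ such that $u\in\IZ+\IZ\rho$ or $\wp_\rho(u)\in L$. Then $M$ is a $\IQ$--vector space, and the map
\[
M\to\overline\CM/L,\qquad u\mapsto\zeta_\rho(u)\bmod L,
\]
is $\IQ$--linear.
\end{lemma}

\begin{proof}
The set $M$ consists of those $u$ whose image on the curve $y^2=4x^3-g_2x-g_3$ is an $L$--rational point. Sums of such points are $L$--rational. So are their division points, because $L$ is algebraically closed. Hence $M$ is a $\IQ$--vector space.

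It remains to show that $\zeta_\rho(u+v)-\zeta_\rho(u)-\zeta_\rho(v)\in L$ for $u,v\in M$. If one of $u$, $v$, $u+v$ is a lattice element, this difference vanishes by quasi--periodicity and oddness. Otherwise it equals
\[
\frac12\,\frac{\wp_\rho'(u)-\wp_\rho'(v)}{\wp_\rho(u)-\wp_\rho(v)}\qquad\text{or}\qquad\frac{\wp_\rho''(u)}{2\wp_\rho'(u)},
\]
where the second expression applies if $u-v$ is a lattice element. Both lie in $L$. Finally, an additive map between $\IQ$--vector spaces is $\IQ$--linear.
\end{proof}

\subsection{A general transcendence argument}
We need the following form of the Ax--Schanuel theorem. It is \cite[Theorem 1.1]{bakker-tsimerman}, applied to the Zariski closure of a holomorphic curve in a flat leaf. Zariski density of the image ensures that the curve lies over no proper weakly special subvariety.

\begin{thm}[Bakker--Tsimerman]\label{BT}
Let $Y$ be a smooth irreducible complex algebraic variety with an admissible, graded--polarizable variation of integral mixed Hodge structures. Let $\mathbf G$ be the Zariski closure of its monodromy group. Let $\varphi:\ID\to Y$ be a nonconstant holomorphic map with Zariski dense image. Let $\Pi(t)$ be the matrix expressing a flat frame along $\varphi$ in an algebraic frame of the associated de Rham bundle. Then the field generated by $\varphi^*\IC(Y)$ and the entries of $\Pi$ has transcendence degree at least $1+\dim\mathbf G$.
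\end{thm}

We shall also use the theorem of the fixed part \cite{steenbrink-zucker}: the monodromy invariants of such a variation form a constant subvariation. The computation of $\mathbf G$ in the next proof follows Andr\'e \cite{andre}.

\begin{prop}\label{AS}
Let $m\in\{1,2\}$ and let $\rho_1,\dots,\rho_m:\ID\to\IH$ be nonconstant and holomorphic. If $m=2$, assume that $\rho_2\ne g\rho_1$ for all $g\in\GL_2^+(\IQ)$. For each $\nu$, let $u_{\nu1},\dots,u_{\nu l_\nu}$ be holomorphic functions that are $\IQ$--linearly independent modulo $\IQ+\IQ\rho_\nu$. Then the field generated by all the functions
\begin{equation}\label{ASfield}
\rho_\nu,\quad g_2(\rho_\nu),\quad g_3(\rho_\nu),\quad\eta_{\rho_\nu},\quad u_{\nu k},\quad\wp_{\rho_\nu}(u_{\nu k}),\quad\zeta_{\rho_\nu}(u_{\nu k})
\end{equation}
has transcendence degree at least $1+3m+2\sum_\nu l_\nu$.
\end{prop}

\begin{proof}
Let $\varphi$ be the map with components $g_2(\rho_\nu)$, $g_3(\rho_\nu)$, $\wp_{\rho_\nu}(u_{\nu k})$ and $\wp'_{\rho_\nu}(u_{\nu k})$. The Zariski closure of its image is irreducible. Let $Y$ be the smooth open subset of this closure on which the discriminants and the coordinates corresponding to $\wp'$ do not vanish. It is nonempty since $2u_{\nu k}\notin\IZ+\IZ\rho_\nu$. After passing to a smaller disc, $\varphi$ maps into $Y$ and has Zariski dense image.

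Over $Y$ we have elliptic curves $E_\nu:y^2=4x^3-g_2x-g_3$ with sections $P_{\nu k}$. Consider the direct sum of the variations
\[
V_\nu=H_1(E_\nu)\qquad\text{and}\qquad W_{\nu k}=H_1\big(E_\nu\setminus\{0\},\{P_{\nu k},-P_{\nu k}\}\big).
\]
They are of geometric origin, hence admissible and graded--polarizable. Each $W_{\nu k}$ is an extension of $\IZ$ by $V_\nu$, whose class as a mixed Hodge structure is the point $2P_{\nu k}$.

The forms $dx/y$ and $x\,dx/y$, together with a class supported on $P_{\nu k}$, are a de Rham basis for the dual of $W_{\nu k}$. Dropping indices, the period matrix along $\varphi$ is
\[
\begin{pmatrix}1&\rho&2u\\-\eta_\rho&2\pi\mathrm i-\rho\eta_\rho&-2\zeta_\rho(u)\\0&0&1\end{pmatrix}.
\]
Its upper left block is the period matrix of $V_\nu$. Since $\wp'$ is algebraic over $\IC(g_2,g_3,\wp)$, the field in theorem \ref{BT} is algebraic over the field generated by \eqref{ASfield}.

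It therefore suffices to show that $\dim\mathbf G=3m+2\sum_\nu l_\nu$. For this we may pass to a finite \'etale cover of $Y$ and assume that $\mathbf G$ is connected. With rational coefficients,
\[
\mathbf G\subset\prod_\nu\big((V_\nu\otimes\IQ^{l_\nu})\rtimes\SL(V_\nu)\big),
\]
and we claim that equality holds.

The $j$--invariant of $E_\nu$ is nonconstant, so $\mathbf G$ maps onto each $\SL(V_\nu)$. Suppose that $m=2$ and that the image in $\SL(V_1)\times\SL(V_2)$ is a proper subgroup. By Goursat's lemma, the invariants in $\operatorname{Hom}(V_1,V_2)$ then have rank one. By the theorem of the fixed part they form a Hodge structure of rank one and weight zero, which has type $(0,0)$. This gives a flat isogeny $E_1\to E_2$. Hence $\rho_2=g\rho_1$ for some $g\in\GL_2^+(\IQ)$, contrary to assumption. So $\mathbf G$ maps onto $\prod_\nu\SL(V_\nu)$.

The kernel $U$ of this map is a submodule of $\bigoplus_\nu V_\nu\otimes\IQ^{l_\nu}$. The $V_\nu$ are absolutely irreducible and pairwise non--isomorphic, so $U=\bigoplus_\nu V_\nu\otimes U_\nu$ with subspaces $U_\nu\subset\IQ^{l_\nu}$.

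Suppose that some $U_\nu$ is proper, and choose a nonzero integer vector $r$ annihilating it. Let $W$ be the Baer sum $\sum_kr_kW_{\nu k}$. Then $U$ acts trivially on $W$. Thus $W$ is a representation of a semisimple group, and it splits. Its invariants have rank one and map isomorphically onto the quotient $\IQ$. By the theorem of the fixed part, they split $W$ as a rational mixed Hodge structure at every point of $Y$.

This means that $\sum_kr_kP_{\nu k}$ is a torsion point in every fibre, that is,
\[
\sum_kr_ku_{\nu k}(t)\in\IQ+\IQ\rho_\nu(t)\qquad\text{for all }t.
\]
One pair of rational coefficients occurs for uncountably many $t$, and hence identically. This contradicts the independence of the $u_{\nu k}$. So $U_\nu=\IQ^{l_\nu}$ for all $\nu$, which proves the claim.
\end{proof}

\section{Arcs of degenerate equilibria}\label{arcs}
This section contains the main step of the proof.

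\begin{prop}\label{noarcs}
Assume hypothesis \ref{hyp}. There is no real analytic arc $t\mapsto(\tau(t),z(t))$ such that $\tau$ is nonconstant, $\tau(t)$ stays on a real algebraic curve, and $z(t)$ is a degenerate equilibrium of $H_{\tau(t)}$ for all $t$.
\end{prop}

We assume throughout the section that such an arc exists. We first translate its properties into algebraic relations. We then distinguish two cases, according to whether or not the torus and its mirror image are isogenous along the arc.

\subsection{The complexified equations}
Lift the points $z_j(t)$ to $\IC$, with $z_N=0$, and put
\[
\sigma=-\bar\tau,\qquad w_j=\bar z_j,\qquad\kappa=\frac{2\pi\mathrm i}{\tau+\sigma}
\]
for real $t$. This $\kappa$ agrees with the one in \eqref{gradient}. Extend all these functions holomorphically to a small disc $\ID$ centred on the real axis. They have the following properties.
\begin{itemize}
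\item The functions $\tau$ and $\sigma$ are nonconstant and take values in $\IH$.
\item They are algebraically dependent, so $\td\IC(\tau,\sigma)=1$.
\item For pinned $j$ we have $z_j=a_j+b_j\tau$ and $w_j=a_j-b_j\sigma$.
\item For $i\ne j$ we have $z_{ij}\notin\IZ+\IZ\tau$ and $w_{ij}\notin\IZ+\IZ\sigma$.
\end{itemize}

For real $t$, the lattice $\Lambda_\sigma$ is the complex conjugate of $\Lambda_\tau$. By \eqref{gradient} and the identity theorem, the equilibrium equations and their conjugates become the following identities in $\CM$, for $i=1,\dots,n$:
\begin{equation}\label{equil}
\begin{aligned}
\sum_{j\ne i}c_{ij}\big(\zeta_\tau(z_{ij})-\eta_\tau z_{ij}+\kappa(z_{ij}-w_{ij})\big)&=0,\\
\sum_{j\ne i}c_{ij}\big(\zeta_\sigma(w_{ij})-\eta_\sigma w_{ij}+\kappa(w_{ij}-z_{ij})\big)&=0.
\end{aligned}
\end{equation}

Differentiating \eqref{gradient} gives
\[
4\pi\,\partial_z^2G=\wp_\tau+\eta_\tau-\kappa,\qquad4\pi\,\partial_z\partial_{\bar z}G=\kappa.
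\]
Put $P=\CL\big(c_{ij}\wp_\tau(z_{ij})\big)$ and $P^*=\CL\big(c_{ij}\wp_\sigma(w_{ij})\big)$, and define the polynomial
\[
F(X,X^*)=\det\begin{pmatrix}P+(X-\kappa)Q&\kappa Q\\\kappa Q&P^*+(X^*-\kappa)Q\end{pmatrix}.
\]
For $(X,X^*)=(\eta_\tau,\eta_\sigma)$, this matrix is $4\pi$ times the Hessian of $H_\tau$ in the coordinates $(z,\bar z)$. Degeneracy therefore means that
\begin{equation}\label{degenerate}
F(\eta_\tau,\eta_\sigma)=0\quad\text{in }\CM.
\end{equation}
The homogeneous part of $F$ of highest degree is
\begin{equation}\label{leading}
(\det Q)^2\,X^n(X^*)^n\ne0 .
\end{equation}

The next lemma shows that the equilibrium equations determine the values of $\zeta$ at the free vortices.

\begin{lemma}\label{elimination}
Let $L\subset\overline\CM$ be an algebraically closed field containing $\IC(\tau,\sigma)$, the invariants $g_2,g_3$ of both lattices, and
\[
z_j,\quad w_j,\quad\wp_\tau(z_j),\quad\wp_\sigma(w_j)\qquad(j<N).
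\]
Put $L'=L(\eta_\tau,\eta_\sigma)$, and suppose that $\zeta_\tau(z_j),\zeta_\sigma(w_j)\in L'$ for all pinned $j$. Then $\zeta_\tau(z_j),\zeta_\sigma(w_j)\in L'$ for all $j$, and $F$ has coefficients in $L$.
\end{lemma}

\begin{proof}
By lemma \ref{addition}, the functions $\wp_\tau(z_{ij})$ and $\wp_\sigma(w_{ij})$ lie in $L$. Since also $\kappa\in L$, the coefficients of $F$ lie in $L$.

The same lemma gives $\zeta_\tau(z_{ij})\equiv\zeta_\tau(z_i)-\zeta_\tau(z_j)$ modulo $L$. Inserting this into the first line of \eqref{equil}, we obtain
\[
\sum_{k\le n}Q_{ik}\,\zeta_\tau(z_k)-\sum_{j>n}c_{ij}\,\zeta_\tau(z_j)\in L'\qquad(i=1,\dots,n).
\]
The second sum lies in $L'$, and $Q$ is an invertible real matrix. Hence $\zeta_\tau(z_k)\in L'$ for $k\le n$. The second line of \eqref{equil} is treated in the same way.
\end{proof}

We shall construct $L$ from as few generators as possible.

\begin{definition}[Adapted generators]\label{adapted}
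Let $\rho\in\{\tau,\sigma\}$. Let $\CU$ be a finite set of holomorphic functions, none of which lies in $\IZ+\IZ\rho$, and let $\CU_0\subset\CU\cap\IC(\rho)$. Modulo $\IQ+\IQ\rho$, choose a basis of the $\IQ$--span of $\CU_0$ from $\CU_0$. Extend it by elements of $\CU$ to a basis $u_1,\dots,u_l$ of the $\IQ$--span of $\CU$. The \emph{adapted generators} are the following $2+2l$ functions:
\begin{itemize}
\item $g_2(\rho)$ and $g_3(\rho)$;
\item $\wp_\rho(u_k)$ and $\zeta_\rho(u_k)$ for each $u_k\in\CU_0$;
\item $\wp_\rho(u_k)$ and $u_k$ for each $u_k\notin\CU_0$.
\end{itemize}
\end{definition}

Let $L$ be an algebraically closed field containing $\IC(\rho)$ and the adapted generators. Then every $u_k$ lies in $L$, and lemma \ref{addition} yields
\begin{equation}\label{generated}
u,\ \wp_\rho(u)\in L\quad(u\in\CU),\qquad\zeta_\rho(u)\in L+L\eta_\rho\quad(u\in\CU_0).
\end{equation}

\subsection{The non--isogenous case}
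Suppose that $\sigma\ne g\tau$ for all $g\in\GL_2^+(\IQ)$. We apply definition \ref{adapted} twice. The first time we take
\[
\rho=\tau,\qquad\CU=\{z_j:j<N\},\qquad\CU_0=\{z_j:n<j<N\}.
\]
The second time we take $\rho=\sigma$ and the corresponding sets of $w_j$. Let $l$ and $l^*$ be the sizes of the two bases. Let $L$ be the algebraic closure of the field generated over $\IC(\tau,\sigma)$ by both sets of adapted generators. Then
\[
\td L\le1+(2+2l)+(2+2l^*).
\]

By \eqref{generated}, lemma \ref{elimination} applies. It shows that $L'=L(\eta_\tau,\eta_\sigma)$ contains all the functions \eqref{ASfield} belonging to $\tau$, $\sigma$ and the two bases. Proposition \ref{AS} with $m=2$ now gives
\[
\td L'\ge7+2l+2l^*\ge\td L+2.
\]
So $\eta_\tau$ and $\eta_\sigma$ are algebraically independent over $L$. But $F$ is a nonzero polynomial over $L$ by \eqref{leading}, and it vanishes at $(\eta_\tau,\eta_\sigma)$ by \eqref{degenerate}. This is a contradiction.

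\subsection{The isogenous case}
Suppose now that
\[
\sigma=\frac{\alpha\tau+\beta}{\gamma\tau+\delta},\qquad\alpha,\beta,\gamma,\delta\in\IZ,\qquad d:=\alpha\delta-\beta\gamma>0.
\]
This case includes the rectangular and the rhombic tori. Put $\mu=\gamma\tau+\delta$. Then $\IC(\tau)=\IC(\sigma)$, and $\Lambda_\sigma$ is a sublattice of index $d$ in $\mu^{-1}\Lambda_\tau$.

Choose coset representatives $\omega_1=0,\omega_2,\dots,\omega_d\in\IQ+\IQ\sigma$ and put $e=\sum_{k\ge2}\wp_\sigma(\omega_k)$. Comparing poles and expansions at $u=0$, we find
\begin{align}
\mu^2\wp_\tau(\mu u)&=\sum_k\wp_\sigma(u+\omega_k)-e,\label{isop}\\
\mu\,\zeta_\tau(\mu u)&=\sum_k\zeta_\sigma(u+\omega_k)+eu-\sum_{k\ge2}\zeta_\sigma(\omega_k).\label{isoz}
\end{align}
Replacing $u$ by $u+1$ in \eqref{isoz} gives
\begin{equation}\label{isoe}
\mu^2\eta_\tau=d\,\eta_\sigma+e+2\pi\mathrm i\gamma\mu .
\end{equation}

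This time we apply definition \ref{adapted} only once, with
\[
\rho=\sigma,\qquad\CU=\{w_j,\ z_j/\mu:j<N\},\qquad\CU_0=\{w_j,\ z_j/\mu:n<j<N\}.
\]
No element of $\CU$ lies in $\IZ+\IZ\sigma$, because $z_j\notin\IZ+\IZ\tau$ and $w_j\notin\IZ+\IZ\sigma$. Let $l$ be the size of the basis. Let $L$ be the algebraic closure of the field generated over $\IC(\sigma)$ by the adapted generators. Then
\begin{equation}\label{upper}
\td L\le3+2l .
\end{equation}

We check the hypotheses of lemma \ref{elimination}. The field $L$ contains $\tau$ and $\mu$. By \eqref{generated} it contains $z_j$, $w_j$, $\wp_\sigma(w_j)$ and $\wp_\sigma(z_j/\mu)$, and by lemma \ref{addition} it contains $e$. Formula \eqref{isop} and lemma \ref{addition} then show that $\wp_\tau(z_j)\in L$. They also show that the values of $\wp_\tau$ at the half periods lie in $L$, so that $g_2(\tau),g_3(\tau)\in L$.

Next, \eqref{isoz} and lemma \ref{addition} give
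\begin{equation}\label{transfer}
\mu\,\zeta_\tau(z_j)\equiv d\,\zeta_\sigma(z_j/\mu)\pmod L\qquad(j<N).
\end{equation}
Together with \eqref{generated}, this shows that $\zeta_\tau(z_j)$ and $\zeta_\sigma(w_j)$ lie in $L+L\eta_\sigma$ for pinned $j$. So lemma \ref{elimination} applies.

By \eqref{isoe} we have $\eta_\tau=\lambda\eta_\sigma+\lambda'$, where $\lambda=d\mu^{-2}\ne0$ and $\lambda,\lambda'\in L$. The polynomial $F(\lambda X+\lambda',X)\in L[X]$ has leading coefficient $\lambda^n(\det Q)^2\ne0$ by \eqref{leading}. It vanishes at $\eta_\sigma$ by \eqref{degenerate}. Since $L$ is algebraically closed, it follows that $\eta_\sigma\in L$, and hence $L'=L$.

Lemma \ref{elimination} and \eqref{transfer} now show that $\zeta_\sigma(u)\in L$ for every $u\in\CU$. Thus $L$ contains all the functions \eqref{ASfield} belonging to $\sigma$ and the chosen basis. Proposition \ref{AS} with $m=1$ gives $\td L\ge4+2l$, which contradicts \eqref{upper}.

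Both cases are impossible, so proposition \ref{noarcs} is proved.\qed

\section{The set of degenerate tori}\label{proofs}

\subsection{Structure of the degenerate set}
\begin{proof}[\textsc{Proof} (of theorem \ref{general})]
By lemma \ref{definable}, the set $\CD\cap\CS_R\cap A$ is definable. Suppose that it is infinite. By analytic cell decomposition it contains a definable analytic arc $t\mapsto\tau(t)$, parametrized by the real or the imaginary part of $\tau$. Definable choice selects a degenerate equilibrium $z(t)$ for each $t$, and $z(t)$ is analytic on a subinterval. This contradicts proposition \ref{noarcs}. Hence $\CD\cap\CS_R\cap A$ is finite.

In particular, $\CD\cap\CS_R$ contains no line segment. An analytic cell decomposition of this set therefore has no open cell, and so it consists of finitely many points and analytic arcs.

Finally, regard the couplings, the pinned coordinates and the coefficients of the polynomial defining $A$ as parameters. They are subject only to $\det Q\ne0$, the distinctness of the pinned points, and the condition that the polynomial is nonzero and of given degree. By lemma \ref{definable}, the sets $\CD\cap\CS_R\cap A$ form a definable family. All its members are finite, so their cardinalities are uniformly bounded.
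\end{proof}

\subsection{Counting equilibria}
To prove that $\CD$ is closed, we have to keep equilibria away from collisions. We use the dilation argument applied to interior collisions in \cite{kuhl}.

\begin{lemma}\label{proper}
If the couplings are $\Delta$--admissible, then the projection $(\tau,z)\mapsto\tau$ from the set of all equilibria to $\IH$ is proper.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of equilibria for which $\tau$ converges in $\IH$ and the points $z_j$ converge, with at least two of the limits equal. Let $C$ be a maximal set of indices with a common limit and $|C|\ge2$. It contains at most one pinned index.

Lift the points with indices in $C$ to a small disc in $\IC$. Let $z_*$ be the pinned point among them if there is one, and any one of them otherwise. The function $G(z;\tau)+\frac1{2\pi}\log|z|$ is smooth in $(z,\tau)$ near $z=0$. Therefore
\[
0=\sum_{i\in C,\ i\le n}\big\langle\nabla_{z_i}H_\tau,\,z_i-z_*\big\rangle=-\frac1{2\pi}\sum_{i,j\in C,\ i<j}c_{ij}+o(1)
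\]
along the sequence. This contradicts $\Delta$--admissibility.
\end{proof}

\begin{proof}[\textsc{Proof} (of theorem \ref{counting})]
For $\tau\in\CS_R\setminus\CD$, the set of equilibria is discrete and definable, hence finite. Lemma \ref{definable} and uniform finiteness give the first assertion.

Assume $\Delta$--admissibility. The degenerate equilibria form a closed subset of the set of all equilibria, so $\CD$ is closed by lemma \ref{proper}. It has no interior points by theorem \ref{general}. Over $\IH\setminus\CD$, the projection in lemma \ref{proper} is a local homeomorphism by the implicit function theorem. Being proper, it is a finite covering. The Morse index is locally constant on this covering, which proves the second assertion.

If all $c_{ij}$ are positive, then $H_\tau$ is proper and bounded below on $\CF_\tau$. For $\tau\notin\CD$ it is a Morse function with finitely many critical points, so the Morse relations hold. The space $\CF_\tau$ is the ordered configuration space of $n$ points on a torus with $N-n$ punctures. Its Euler characteristic is
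\[
\prod_{k=0}^{n-1}\big(-(N-n)-k\big)=(-1)^n\frac{(N-1)!}{(N-n-1)!}.\qedhere
\]
\end{proof}

\begin{proof}[\textsc{Proof} (of theorems \ref{intro1} and \ref{intro2})]
Take $n=N-1$ and $c_{ij}=\Gamma_i\Gamma_j$. Fixing $z_N=0$ identifies the configurations modulo translations with $\CF_\tau$, and the two notions of degeneracy agree. By \eqref{detQ},
\[
\det Q=\Gamma^{N-2}\,\Gamma_1\cdots\Gamma_N\ne0.
\]

The standard fundamental domain is contained in $\CS_2$, so theorem \ref{intro1} follows from theorem \ref{general}. Every rectangular torus is similar to some $T_\tau$ with $\Re\tau=0$ and $\Im\tau\ge1$. Every rhombic torus is similar to some $T_\tau$ with $\Re\tau=\frac12$ and $\Im\tau\ge\frac12$. Both half lines lie in $\CS_2$. Theorem \ref{intro2} therefore follows from the uniform bounds in theorems \ref{general} and \ref{counting}.
\end{proof}

\end{document}
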